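\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage[hmargin=1.3in, vmargin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for the periodic concentrated NLS]{A short proof of well-posedness for the periodic Schr\"odinger equation with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Rout proved that the defocusing cubic Schr\"odinger equation on the circle, with the nonlinearity concentrated at one point, is globally well posed in $H^1$ and conserves mass and energy. We give a short elementary proof that uses no approximating sequence and no compactness. It consists of one contraction in a weighted $L^2$ space, followed by a comparison of the solution with its own time translates. The same argument recovers their local theory in $H^s$ for $\frac12<s<1$, and gives global well-posedness for $1<s<\frac32$, a range that they left open.
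\end{abstract}

\maketitle

\section{Introduction}

A medium that responds nonlinearly only at a small impurity is modelled by a Schr\"odinger equation with a \emph{concentrated nonlinearity}; see \cite{Ten23} for the physical background. On the circle $\T=\R/2\pi\Z$, the defocusing cubic problem reads
\begin{equation}
\label{cNLS}
\left\{\begin{aligned}
\ii \partial_t u + \partial_x^2 u &= \delta |u|^{2}u\,, \\
u(x,0) &= u_0(x) \in H^s(\T)\,.
\end{aligned}\right.
\tag{cNLS}
\end{equation}
Here $\delta$ is the Dirac mass at the origin, and we take $s>\frac12$ so that point values make sense. The associated mass and energy are
\[
M(\phi) := \int_{\T} |\phi|^2 \, \dd x \,,\qquad
E(\phi) := \int_{\T} |\partial_x \phi|^2 \, \dd x + \frac{1}{2} |\phi(0)|^4 \,.
\]
Our purpose is to give a simple proof of the following theorem. The case $s=1$ is the main result of Lee and Rout \cite[Theorem 1.1]{LR25}. Persistence of regularity for $1<s<\frac32$ is among the open problems in \cite[Section 5]{LR25}, and needs no additional argument here.

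\begin{theorem}
\label{global_theorem}
Let $s\in[1,\frac32)$ and $T>0$. For every $u_0\in H^s(\T)$, \eqref{cNLS} has exactly one solution $u\in C([0,T];H^s(\T))$. It satisfies
\[
M(u(t))=M(u_0)\quad\text{and}\quad E(u(t))=E(u_0)\qquad\text{for all } t\in[0,T]\,.
\]
The map $u_0\mapsto u$ is continuous from $H^s(\T)$ to $C([0,T];H^s(\T))$.
\end{theorem}

\begin{remark}
As in \cite{LR25}, solutions are understood in the mild sense. With $S(t)=\e^{\ii t\partial_x^2}$, this means that
\[
u(t) = S(t)u_0 - \ii\int_0^t S(t-t') \delta\, |u(0,t')|^2u(0,t') \, \dd t'\qquad\text{in } H^{-1}(\T)\,.
\]
\end{remark}

A few more lines give the second result of Lee and Rout \cite[Theorem 1.5]{LR25}.

\begin{theorem}
\label{local_theorem}
Let $s\in(\frac12,1)$ and $A>0$. There is $T=T(s,A)>0$ such that, whenever $\|u_0\|_{H^s}\le A$, \eqref{cNLS} has exactly one solution $u\in C([0,T];H^s(\T))$. It conserves mass, and the map $u_0\mapsto u$ is continuous from this ball of $H^s(\T)$ to $C([0,T];H^s(\T))$.
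\end{theorem}

\subsection{Method of Proof}
The $H^1$ proof in \cite{LR25} replaces $\delta$ by smooth potentials, solves the resulting equations globally, and extracts a limit with the Aubin--Lions--Simon lemma. The limit is at first only weakly continuous in $H^1$ and satisfies only an energy inequality. Time reversal, the Radon--Riesz theorem and a second compactness argument then give energy conservation, strong continuity and continuous dependence. Uniqueness comes from an $L^2$ estimate for the \emph{charge} $q(t)=u(0,t)$. Below $H^1$, a separate construction in fractional Sobolev spaces in time is used.

We show that an $L^2$ estimate for the charge suffices for the whole theory. Once the nonlinearity is cut off at a height $R$, this estimate produces, by a single contraction, a global flow that is Lipschitz in $L^2(\T)$. We then compare $u$ with $u(\cdot+h)$, which solves the same equation.

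\begin{itemize}
\item The Lipschitz bound for this pair gives
\[
\|(S(h)-1)u(t)\|_{L^2}\lesssim \|(S(h)-1)u_0\|_{L^2}+h^{3/4}\,.
\]
Integrating in $h$ yields the $H^s$ bound, continuity in time and continuous dependence, for all $s\in(\frac12,\frac32)$ at once.
\item The inner product of the same pair has an explicit time derivative. At $h=0$ this identity is conservation of mass, and at first order in $h$ it is conservation of energy.
\end{itemize}

If $R^4>2E(u_0)$, the charge never reaches the cut-off, so no limit in $R$ is needed. Beyond basic integration theory, the proof uses only Plancherel's theorem and the contraction principle. Since $\delta$ is never smoothed, we do not recover the convergence of the smoothed equations, which \cite{LR25} obtains as a by-product.

\subsection{Previously Known Results}
On the line, well-posedness goes back to Adami and Teta \cite{AT01}, who reduced the problem to an equation for the charge. Komech and Komech \cite{KK07} gave another proof in $H^1(\R)$. They also begin with a cut-off of the nonlinearity and a contraction, but they obtain regularity and the conservation laws by smoothing $\delta$. Smoothing is likewise the basis of the $H^1$ theories of Harrop-Griffiths, Killip and Vi\c{s}an \cite{HGKV24} for nonlinearities carried by a measure, and of Chen and Huang \cite{CH26} for nonlinearities carried by a hypersurface. The $L^2(\R)$ theory is developed in \cite{HGKV25}. These works use dispersive decay, which fails on $\T$. On the circle, Buffe, Duca and Robert \cite{BDR26} treat singular time-dependent linear potentials in Bourgain spaces. For \eqref{cNLS} itself, the only earlier proof that we know is that of \cite{LR25}.

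The devices used below have the following sources, although no result from these papers is needed. Sums like \eqref{key_sum} are estimated in \cite[Sections 3.4 and 4.1]{LR25}, and Lemma \ref{uniqueness_lemma} is a weighted form of the uniqueness argument given there. The bound \eqref{ingham} is of Ingham type \cite{Ing36}, and the passage from resolvent bounds to $L^2$ estimates in time is that of Kato's smoothing theory \cite{Kat66}. Contraction in exponentially weighted norms is due to Bielecki \cite{Bie56}, and Lipschitz feedback is a standard topic for well-posed linear systems \cite{TW14}. Comparison with time translates is classical for nonlinear semigroups \cite{Kat67}, and Proposition \ref{regularity_proposition} is close in spirit to nonlinear interpolation \cite{BS76,Tar72}. Ozawa \cite{Oza06} proved conservation laws for the usual NLS without approximation, by a different computation. Our error term, which is cubic in increments, is analogous to the one of Constantin, E and Titi \cite{CET94} for the Euler equations.

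\subsection{Outline of the Paper}
Section \ref{Section:preliminaries} contains the notation and the linear estimate. Theorem \ref{global_theorem} is proved in Section \ref{Section:construction}, and Theorem \ref{local_theorem} in Section \ref{Section:local}. Section \ref{Section:open} records two questions that the method does not settle.

\section{Notation and Preliminaries}
\label{Section:preliminaries}

\subsection{Notation}
The relation $a\lesssim b$ means $a\le Cb$, with subscripts showing what $C$ depends on, and $a\sim b$ means $a\lesssim b\lesssim a$. We write $u(t)$ for the function $u(\cdot,t)$, and we set
\[
\hat\phi(n):=\frac1{2\pi}\int_\T\phi\,\e^{-\ii nx}\,\dd x\,,\qquad
\langle\phi,\psi\rangle:=2\pi\sum_{n\in\Z}\hat\phi(n)\overline{\hat\psi(n)}\,,\qquad
\|\phi\|_{H^s}^2:=2\pi\sum_{n\in\Z}(1+n^2)^s|\hat\phi(n)|^2.
\]
The norm of $L^2(\T)$ is denoted by $\|\cdot\|$. Thus $\hat\delta(n)=\frac1{2\pi}$, and $S(t)$ multiplies $\hat\phi(n)$ by $\e^{-\ii n^2t}$. For $\lambda\ge1$, let $L^2_\lambda$ be the Hilbert space of functions on $(0,\infty)$ with norm
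\[
\|f\|_\lambda:=\|\e^{-\lambda t}f\|_{L^2(0,\infty)}\,.
\]

We measure regularity by the seminorms $\omega_h(\phi):=\|S(h)\phi-\phi\|$, $h>0$. For $0<s<2$,
\begin{equation}
\label{sobolev}
\omega_h(\phi)\le 2h^{s/2}\|\phi\|_{H^s}\,,\qquad
\|\phi\|_{H^s}^2\sim_s\|\phi\|^2+\int_0^1\omega_h(\phi)^2\,\frac{\dd h}{h^{1+s}}\,.
\end{equation}
Both follow from Plancherel's theorem, because $|\e^{-\ii y}-1|\le2|y|^{s/2}$ and
\[
\int_0^1|\e^{-\ii n^2h}-1|^2\,\frac{\dd h}{h^{1+s}}
=|n|^{2s}\int_0^{n^2}|\e^{-\ii y}-1|^2\,\frac{\dd y}{y^{1+s}}\sim_s|n|^{2s}.
\]

\subsection{Preliminary Results}
Let $\phi\in L^2(\T)$ and $f\in L^2_\lambda$. The \emph{linear solution} with datum $\phi$ and source $f$ is $u(t)=S(t)\phi-\ii\int_0^tS(t-t')\delta f(t')\,\dd t'$. Equivalently,
\begin{equation}
\label{modes}
\hat u(n,t)=\e^{-\ii n^2t}\hat\phi(n)-\frac{\ii}{2\pi}\int_0^t\e^{-\ii n^2(t-t')}f(t')\,\dd t'\,,\qquad n\in\Z\,,\ t\ge0\,.
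\end{equation}
Its \emph{charge} is the function of time
\[
Q(\phi,f):=\sum_{n\in\Z}\hat u(n,\cdot)\,.
\]

\begin{lemma}
\label{linear_lemma}
This series converges in $L^2_\lambda$. There is an absolute constant $C_0$ such that, for all $\lambda\ge1$ and $t>0$,
\begin{align}
\label{charge_estimate}
\|Q(\phi,f)\|_\lambda&\le C_0\bigl(\lambda^{-1/4}\|\phi\|+\lambda^{-1/2}\|f\|_\lambda\bigr)\,,\\
\label{state_estimate}
\|u(t)-S(t)\phi\|&\le C_0\,t^{1/4}\e^{t}\,\|f\|_{L^2(0,t)}\,.
\end{align}
\end{lemma}

\begin{proof}
Given $\tau\in\R$, let $k=\sqrt{\max(\tau,0)}$. Then $|n^2-\tau|\ge(|n|-k)^2$, and for each integer $j\ge0$ at most four integers $n$ satisfy $j\le\bigl||n|-k\bigr|<j+1$. Hence, uniformly in $\tau$,
\begin{equation}
\label{key_sum}
\sum_{n\in\Z}\frac1{|\lambda+\ii(n^2-\tau)|}\lesssim\sum_{j\ge0}\frac1{\lambda+j^2}\lesssim\lambda^{-1/2}.
\end{equation}
For a finitely supported sequence $(a_n)$, the inequality $2|a_na_m|\le|a_n|^2+|a_m|^2$ and \eqref{key_sum} give
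\begin{equation}
\label{ingham}
\Bigl\|\sum_na_n\e^{-\ii n^2t}\Bigr\|_\lambda^2
=\sum_{m,n}\frac{a_n\overline{a_m}}{2\lambda+\ii(n^2-m^2)}
\lesssim\lambda^{-1/2}\sum_n|a_n|^2.
\end{equation}
This proves the convergence and the bound \eqref{charge_estimate} for the first term of \eqref{modes}.

After multiplication by $\Id_{t>0}\e^{-\lambda t}$, the integral in \eqref{modes} becomes the convolution of $\Id_{t>0}\e^{-\lambda t}f$ with $\Id_{t>0}\e^{-(\lambda+\ii n^2)t}$. The Fourier transform of this kernel is
\[
\int_0^\infty\e^{\ii\tau t}\,\e^{-(\lambda+\ii n^2)t}\,\dd t=\frac1{\lambda+\ii(n^2-\tau)}\,.
\]
By Plancherel's theorem, \eqref{key_sum} and dominated convergence, the sum over $n$ of the integrals in \eqref{modes} converges in $L^2_\lambda$ and has norm $\lesssim\lambda^{-1/2}\|f\|_\lambda$. This proves \eqref{charge_estimate}.

Finally, the Fourier coefficients of $u(t)-S(t)\phi$ have moduli $\frac1{2\pi}|b_n|$, where $b_n=\int_0^t\e^{\ii n^2t'}f(t')\,\dd t'$. For every $\mu\ge1$, Cauchy--Schwarz and \eqref{ingham} with $\mu$ in place of $\lambda$ give
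\[
\Bigl|\sum_nb_n\overline{a_n}\Bigr|
=\Bigl|\int_0^tf(t')\,\overline{\sum_na_n\e^{-\ii n^2t'}}\,\dd t'\Bigr|
\lesssim\e^{\mu t}\mu^{-1/4}\|f\|_{L^2(0,t)}\|a\|_{\ell^2}\,.
\]
Taking $\mu=1+1/t$, we obtain \eqref{state_estimate} by duality.
\end{proof}

We will use two immediate properties of the charge $q=Q(\phi,f)$.
\begin{itemize}
\item[(Q1)] For $h\ge0$, the translate $u(\cdot+h)$ is the linear solution with datum $u(h)$ and source $f(\cdot+h)$, and its charge is $q(\cdot+h)$. This is read off from \eqref{modes}; note that $u(h)\in L^2(\T)$ by \eqref{state_estimate}.
\item[(Q2)] If $u$ is bounded in $H^s(\T)$ on $[0,T]$ for some $s>\frac12$, then $\sum_n\hat u(n,t)$ converges to $u(0,t)$ uniformly on $[0,T]$, by Cauchy--Schwarz. Hence $q=u(0,\cdot)$ almost everywhere on $[0,T]$.
\end{itemize}

\section{Construction of Energy Conserving Solutions}
\label{Section:construction}

\subsection{The Truncated Equation}
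Fix $R>0$ and define
\[
F(z):=\begin{cases}|z|^2z&\text{if }|z|\le R\,,\\ R^3z/|z|&\text{if }|z|>R\,.\end{cases}
\]
This is the cubic composed with the nearest-point projection onto the disc $\{|z|\le R\}$. So $|F|\le R^3$, and $F$ is $3R^2$-Lipschitz. Choose $\lambda=\lambda(R)\ge1$ such that $3R^2C_0\lambda^{-1/2}\le\frac12$. For each $\phi\in L^2(\T)$, \eqref{charge_estimate} shows that $q\mapsto Q(\phi,F(q))$ is a contraction of $L^2_\lambda$. Hence there is a unique $q\in L^2_\lambda$ with
\[
q=Q(\phi,F(q))\,.
\]
We call the linear solution with datum $\phi$ and source $F(q)$ the \emph{truncated solution} with datum $\phi$. It is defined for all $t\ge0$, and its charge is $q$.

Until the end of Section \ref{Section:conservation}, $u$ and $v$ denote the truncated solutions with data $\phi$ and $\psi$, and $q$ and $p$ denote their charges. The time $T>0$ is arbitrary, and implicit constants depend only on $R$, $T$ and $s$.

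\begin{lemma}
\label{comparison_lemma}
For all $t\in[0,T]$ and $h\in(0,1]$,
\begin{align}
\label{lipschitz}
\|u(t)-v(t)\|+\|q-p\|_{L^2(0,T)}&\lesssim\|\phi-\psi\|\,,\\
\label{translation}
\|u(t+h)-u(t)\|+\|q(\cdot+h)-q\|_{L^2(0,T)}+\omega_h(u(t))&\lesssim\omega_h(\phi)+h^{3/4}.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{charge_estimate}, $\|q-p\|_\lambda\le C_0\|\phi-\psi\|+\frac12\|q-p\|_\lambda$, which bounds the second term of \eqref{lipschitz}. The first is then bounded by applying \eqref{state_estimate} to $u-v$.

By (Q1), $u(\cdot+h)$ is the truncated solution with datum $u(h)$. So \eqref{lipschitz} gives
\[
\|u(t+h)-u(t)\|+\|q(\cdot+h)-q\|_{L^2(0,T)}\lesssim\|u(h)-\phi\|\,.
\]
Since $|F|\le R^3$, applying \eqref{state_estimate} to $u(\cdot+t)$ gives $\|u(t+h)-S(h)u(t)\|\lesssim h^{3/4}$. Thus $\|u(t+h)-u(t)\|$ and $\omega_h(u(t))$ differ by $O(h^{3/4})$. Using this at the times $0$ and $t$ proves \eqref{translation}.
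\end{proof}

\subsection{Regularity and Continuous Dependence}

\begin{proposition}
\label{regularity_proposition}
Let $s\in(\frac12,\frac32)$. Then $\phi\mapsto u$ maps $H^s(\T)$ continuously into $C([0,T];H^s(\T))$, and $\|u(t)\|_{H^s}\lesssim1+\|\phi\|_{H^s}$ for $t\in[0,T]$.
\end{proposition}

\begin{proof}
Taking $\psi=0$ in \eqref{lipschitz} gives $\|u(t)\|\lesssim\|\phi\|$. The $H^s$ bound now follows from \eqref{sobolev} and \eqref{translation}, since $\int_0^1h^{3/2}\,h^{-1-s}\,\dd h<\infty$.

Let $\phi,\psi\in H^s(\T)$ and $t,t'\in[0,T]$, and put $w=u(t)-v(t')$. We have
\[
\omega_h(w)\le2\|w\|\qquad\text{and}\qquad\omega_h(w)\lesssim\omega_h(\phi-\psi)+\omega_h(\phi)+h^{3/4},
\]
the latter by \eqref{translation} and the triangle inequality. Given $\eta\in(0,1)$, we insert the first bound into \eqref{sobolev} for $h>\eta$, and the second for $h\le\eta$. This yields
\[
\|u(t)-v(t')\|_{H^s}^2\lesssim\eta^{-s}\|u(t)-v(t')\|^2+\|\phi-\psi\|_{H^s}^2
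+\int_0^\eta\bigl(\omega_h(\phi)^2+h^{3/2}\bigr)\frac{\dd h}{h^{1+s}}\,.
\]
The last term does not depend on $t,t',\psi$, and it tends to zero with $\eta$ by \eqref{sobolev}. If $\psi=\phi$ and $t'\to t$, the first term tends to zero for fixed $\eta$ by \eqref{translation}. Hence $u\in C([0,T];H^s(\T))$. If $t'=t$ and $\psi\to\phi$ in $H^s(\T)$, the first two terms tend to zero uniformly in $t$ by \eqref{lipschitz}. Hence $v\to u$ in $C([0,T];H^s(\T))$.
\end{proof}

For such data, (Q2) lets us identify $q$ with the continuous function $u(0,\cdot)$. In particular, \emph{$u$ solves \eqref{cNLS} on every interval $[0,T]$ on which $|q|\le R$.}

\subsection{Conservation Laws}
\label{Section:conservation}

\begin{proposition}
\label{conservation_proposition}
Let $\phi\in H^s(\T)$ with $s\in(\frac12,\frac32)$, and suppose that $|q|\le R$ on $[0,T]$. Then $M(u(t))$ is constant on $[0,T]$. If $s\ge1$, so is $E(u(t))$.
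\end{proposition}

\begin{proof}
On $[0,T]$, \eqref{modes} gives
\begin{equation}
\label{ode}
\ii\partial_t\hat u(n,t)=n^2\hat u(n,t)+\tfrac1{2\pi}|q(t)|^2q(t)\,.
\end{equation}
Let $0\le h<T$ and $q_h:=q(\cdot+h)$. The terms containing $n^2$ cancel in the product rule, so on $[0,T-h]$
\[
2\pi\ii\,\partial_t\bigl[\hat u(n,t+h)\overline{\hat u(n,t)}\bigr]
=|q_h|^2q_h\,\overline{\hat u(n,t)}-|q|^2\bar q\,\hat u(n,t+h)\,.
\]
By the uniform convergence in (Q2), we may sum over $n$ and obtain
\begin{equation}
\label{two_time}
\frac{\dd}{\dd t}\langle u(t+h),u(t)\rangle=-\ii\bigl(|q_h|^2-|q|^2\bigr)q_h\bar q\,.
\end{equation}
The case $h=0$ is conservation of mass.

Now let $s\ge1$, and fix $t\in[0,T)$. By \eqref{ode}, $\ii\partial_tu=-\partial_x^2u+\delta|q|^2q$, and the right side is continuous with values in $H^{-1}(\T)$. Thus $u\in C^1([0,T];H^{-1}(\T))$. Since $\langle u(t),u(t)\rangle$ is real and $u(t)\in H^1(\T)$, we have, as $h\downarrow0$,
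\[
J_h(t):=-\frac1h\operatorname{Im}\langle u(t+h),u(t)\rangle
\longrightarrow-\operatorname{Im}\langle\partial_tu(t),u(t)\rangle=\|\partial_xu(t)\|^2+|q(t)|^4.
\]
On the other hand, \eqref{two_time} and the identity $2\operatorname{Re}(q_h\bar q)=|q_h|^2+|q|^2-|q_h-q|^2$ give
\[
J_h(t)-J_h(0)=\frac1{2h}\int_0^t\bigl(|q_h|^4-|q|^4\bigr)\dd t'
-\frac1{2h}\int_0^t\bigl(|q_h|^2-|q|^2\bigr)|q_h-q|^2\,\dd t'.
\]
The first term on the right equals $\frac1{2h}\bigl(\int_t^{t+h}-\int_0^h\bigr)|q|^4\,\dd t'$, so it tends to $\frac12|q(t)|^4-\frac12|q(0)|^4$. The second tends to zero. Indeed, $|q_h|^2-|q|^2\to0$ uniformly on $[0,t]$, while $\|q_h-q\|_{L^2(0,T)}^2=O(h)$ by \eqref{translation} and the bound $\omega_h(\phi)\le2h^{1/2}\|\phi\|_{H^1}$. Therefore
\[
\|\partial_xu(t)\|^2+|q(t)|^4-\|\partial_x\phi\|^2-|q(0)|^4=\tfrac12|q(t)|^4-\tfrac12|q(0)|^4,
\]
which says that $E(u(t))=E(\phi)$. The case $t=T$ follows by continuity.
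\end{proof}

\subsection{Uniqueness and Removal of the Truncation}

\begin{lemma}
\label{uniqueness_lemma}
Let $s>\frac12$. Two solutions $u,v\in C([0,T];H^s(\T))$ of \eqref{cNLS} with the same datum are equal.
\end{lemma}

\begin{proof}
Let $f(t)=(|u|^2u-|v|^2v)(0,t)$ for $t\le T$, and $f(t)=0$ for $t>T$. On $[0,T]$, $u-v$ is the linear solution with datum $0$ and source $f$, so $(u-v)(0,\cdot)=Q(0,f)$ there by (Q2). Since $u$ and $v$ are bounded, there is a constant $L$ with $|f|\le L|Q(0,f)|$ almost everywhere. By \eqref{charge_estimate}, $\|f\|_\mu\le LC_0\mu^{-1/2}\|f\|_\mu<\infty$ for every $\mu\ge1$. Taking $\mu$ large gives $f=0$, and hence $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global_theorem}]
The sets $U_R:=\{\phi\in H^s(\T):2E(\phi)<R^4\}$ are open and cover $H^s(\T)$, so it suffices to consider data in one of them. Let $u$ be the truncated solution at height $R$ with datum $u_0\in U_R$. Its charge $q$ is continuous, and $|q(0)|^4\le2E(u_0)<R^4$. If there were a first time $t_*$ with $|q(t_*)|=R$, Proposition \ref{conservation_proposition} on $[0,t_*]$ would give
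\[
R^4=|q(t_*)|^4\le2E(u(t_*))=2E(u_0)<R^4.
\]
Hence $|q|<R$ at all times, and $u$ solves \eqref{cNLS} on $[0,T]$. By Proposition \ref{regularity_proposition}, $u$ belongs to $C([0,T];H^s(\T))$ and depends continuously on $u_0\in U_R$. It conserves mass and energy by Proposition \ref{conservation_proposition}, and it is unique by Lemma \ref{uniqueness_lemma}.
\end{proof}

\section{Well-posedness Below the Energy Space}
\label{Section:local}

Without the energy, it remains only to keep the charge below the cut-off for a short time.

\begin{proof}[Proof of Theorem \ref{local_theorem}]
Choose $R=R(s,A)$ so that $|\phi(0)|\le R-1$ whenever $\|\phi\|_{H^s}\le A$. Let $u$ be the truncated solution with datum $u_0$ in this ball. For $t\in(0,1]$, \eqref{sobolev}, \eqref{translation} and Proposition \ref{regularity_proposition} give
\[
\|u(t)-u_0\|\lesssim_{s,A}t^{s/2}\,,\qquad\|u(t)-u_0\|_{H^s}\lesssim_{s,A}1\,.
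\]
Put $r=\frac s2+\frac14\in(\frac12,s)$. The Cauchy--Schwarz and H\"older inequalities for the Fourier coefficients yield
\[
|q(t)-q(0)|\lesssim_s\|u(t)-u_0\|_{H^r}\le\|u(t)-u_0\|^{1-r/s}\,\|u(t)-u_0\|_{H^s}^{r/s}\lesssim_{s,A}t^{(s-r)/2}.
\]
So $|q|\le R$ on $[0,T]$ for some $T=T(s,A)>0$, and $u$ solves \eqref{cNLS} there. Propositions \ref{regularity_proposition} and \ref{conservation_proposition} and Lemma \ref{uniqueness_lemma} give the remaining assertions.
\end{proof}

\begin{remark}
As in \cite{LR25}, Theorem \ref{local_theorem} also holds for the focusing equation. Replacing $F$ by $-F$ leaves the estimates unchanged and reverses the sign of the right side of \eqref{two_time}, which still vanishes at $h=0$.
\end{remark}

\section{Open Problems}
\label{Section:open}
Both of the following questions concern the removal of the truncation.
\begin{itemize}
\item For $s\in(\frac12,1)$, truncated solutions stay in $H^s(\T)$ for all time. Global well-posedness of \eqref{cNLS} in this range would therefore follow from an a priori bound for $|u(0,t)|$ on bounded time intervals. Our argument does not provide one.
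\item For $0\le s\le\frac12$, truncated solutions still exist, but their charges need not be bounded. The problem of well-posedness at low regularity, raised in \cite{LR25}, would call for estimates that are uniform in $R$.
\end{itemize}

\end{document}
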